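\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{OPT}}
\DeclareMathOperator{\spn}{span}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\lobebe}{\log(1/\eps)/\eps}
\newcommand{\ldbe}{(\log\Delta)/\eps}

\title{Matroid Center in One Pass without Restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Matroid center is the variant of $k$-center in which the centers must be
  independent in a matroid of rank $r$.  Kale showed that one pass over the
  input and $O(r^2\lobebe)$ stored points suffice for a $(7+\eps)$-approximation
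  by exhaustive search, or for a $(17+\eps)$-approximation in polynomial time.
  We give a simpler proof, which yields both statements at once: the ratio is
  $7+\eps$, the running time is within that of Kale's faster algorithm, and only
  $O(r^2/\eps)$ points are stored.

  The centers are just an independent transversal of balls around the pivots of
  Kale's summary, so no offline clustering algorithm is needed.  Nor is it
  necessary to restart failed guesses of the optimum and track the error this
  causes.  A short packing argument shows that the summaries for all surviving
  guesses together have only $O(r/\eps)$ different clusters, and we can keep
  them all.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The $k$-center problem asks for $k$ points of a metric space such that every
point is close to one of them.  In matroid center, the bound on the number of
centers is replaced by the requirement that they be independent in a given
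matroid of rank $r$.  We consider the streaming model, in which the $n$ points
are read once, in arbitrary order, and only a few of them can be kept.

The main theorem of Kale~\cite[Theorem~6]{Kale} gives a one-pass
$(17+\eps)$-approximation that stores at most
$2(r^2+r)\log_{1+\eps/17}\Delta$ points and takes time
$O((nr+r^{3.5})\ldbe)$, where $\Delta$ is the aspect ratio.  In its final
form~\cite[Theorem~15]{Kale}, the algorithm stores $O(r^2\lobebe)$ points and
takes time
\[
  O\bigl((nr+r^{3.5})\lobebe+r^2\ldbe\bigr)\,.
\]
In both forms, exhaustive search improves the ratio to $7+\eps$, with $r^{2r+2}$
in place of $r^{3.5}$.

We give a simpler proof of both forms (Theorems~\ref{thm:main}
and~\ref{thm:small}).  In each case one algorithm has the better of the two
ratios and the better of the two running times.  In the second form the space
also drops to $O(r^2/\eps)$ points.  The other results of~\cite{Kale}, on the
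lower bound, two passes, outliers, and knapsack constraints, are not treated
here.

\subsection*{Techniques}

Kale's proof has three parts.  We keep the first and replace the other two.

The first part builds a summary from a guess $\tau$ of the optimum cost.  It
picks \emph{pivots} more than $2\tau$ apart and stores a basis of the cluster
around each one.  An exchange argument shows that, for a correct guess, some
independent set of stored points comes within $5\tau$ of every pivot.

The second part searches for such a set, either exhaustively or by an offline
$3$-approximation algorithm that clusters the pivots again.  We observe that the
exchange argument gives more: each pivot gets a center \emph{of its own}.  A
solution with this extra property is an independent transversal, and matroid
intersection finds one exactly.

The third part removes $\Delta$ from the space bound by
stream-strapping~\cite{Guha,MK}.  Only a window of guesses is active, and a
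failed guess is restarted at a larger scale with its old summary as input.  This
takes a second version of the summary algorithm, an induction over the restarts
for both distances and spans, and a repetition of the first two parts with error
terms.  Instead, we run the basic algorithm exactly, for all guesses, and let
consecutive guesses share their identical clusters.  A cluster can change from
one guess to the next only if its pivot has another pivot nearby.  If many pivots
do, then the number of pivots drops accordingly once the guess has grown
eightfold.  There are only $r$ pivots to lose, so there are $O(r/\eps)$ changes
in total.  This count does not involve the matroid, and the analysis for a
single guess is done only once.

As in~\cite{Kale}, we use matroid intersection as a black box.  It is the only
external result that we need.

\subsection*{Related Work}

The greedy choice of pivots goes back to Hochbaum and Shmoys~\cite{HS}.  Chen,
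Li, Liang, and Wang~\cite{CLLW} obtain an offline $3$-approximation for matroid
center by applying matroid intersection to disjoint balls around pivots.  Our
last step is theirs, except that we let the balls overlap.  Independent
transversals were introduced by Rado~\cite{Rado}, and their reduction to matroid
intersection is standard.

\paragraph*{Streaming}
The closest work is~\cite{Kale}, and we know of no other proof of its main
theorem for general matroids and metrics.  Pietracaprina, Pucci, and
Sold\`a~\cite{PPS} use the same exchange argument with finer clusters, and get
ratio $3+\eps$ in space exponential in the doubling dimension.  For partition
matroids (fair $k$-center), Chiplunkar, Kale, and Ramamoorthy~\cite{CKR} give a
two-pass algorithm, again relying on stream-strapping for the guesses.  In the
same special case, one pass gives ratio $7+\eps$ by work of Lin, Guo, and
Jia~\cite{LGJ}, and ratio $5+\eps$, in space that depends on $\Delta$, by work of
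Guo, Lin, Jia, and Chen~\cite{GLJC}.

\paragraph*{Nets at many scales}
Storing a hierarchy of nets only at the scales where something happens is a
familiar idea in proximity search; see Krauthgamer and Lee~\cite{KL} and
Har-Peled and Mendel~\cite{HM}.  We borrow this idea.  Our nets are built
independently of one another and need not be nested, and
Lemma~\ref{lem:breaks} supplies the count for this setting.

\subsubsection*{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation.  Section~\ref{sec:center} analyzes
a single guess and proves the main theorem.  Section~\ref{sec:guesses} makes the
space independent of $\Delta$.

\section{Preliminaries}
\label{sec:prelim}

The input is a set $E$ of $n$ points with a metric $d$ and a matroid of known
rank $r\ge1$.  We write $\bB(c,\alpha)=\{x\in E:d(c,x)\le\alpha\}$ and
$d(e,S)=\min_{s\in S}d(e,s)$, with $d(e,\emptyset)=\infty$.  The \emph{cost} of
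$S$ is $\max_{e\in E}d(e,S)$, and $\opt$ is the least cost of an independent
set.

We use two standard properties of the span.  If $A\subseteq\spn(B)$, then
$\spn(A)\subseteq\spn(B)$.  If $I$ is independent, then $x\notin\spn(I)$ exactly
when $x\notin I$ and $I\cup\{x\}$ is independent.  Let $I\oplus e$ be
$I\cup\{e\}$ if this set is independent, and $I$ otherwise.  Starting from
$\emptyset$ and applying $\oplus$ to the elements of a set $A$ in turn produces a
\emph{basis} of $A$, that is, an independent subset that spans $A$.  An
\emph{independent transversal} of sets $(A_c)_{c\in C}$, which may overlap, is a
choice of distinct elements $x_c\in A_c$ that form an independent set.

The metric and the matroid are given by oracles, which can be queried on the
stored points and the current point.  As in~\cite{Kale}, space is the number of
stored points, and a distance query or an independence test takes unit time.
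Arithmetic operations, including logarithms and rounding, also take unit time.

If $n=r$, then $E$ itself is an optimal solution, so we assume $n>r$.  Then
$d_{\min}\le\opt\le d_{\max}$, where $d_{\min}$ and $d_{\max}$ are the least and
greatest distances between distinct points.  Let $\Delta$ be an upper bound on
$d_{\max}/d_{\min}$.  To keep logarithms away from zero, we take $\Delta\ge2$ and
$0<\eps\le1/2$.  Throughout, $\gamma=1+\eps/7$.

\begin{theorem}[Matroid intersection \cite{CLSSW}]
  \label{thm:mi}
  Given independence oracles for two matroids on $N$ elements whose common
  independent sets have size at most $r$, a largest common independent set can
  be found in time $O(Nr\log(r+1))$.
\end{theorem}

The precise bound matters little.  Cunningham's $O(Nr^{1.5})$ bound~\cite{Cun},
which Kale uses, suffices for Theorem~\ref{thm:main}.  In
Theorem~\ref{thm:small} it would multiply the term $r^{3.5}$ by the number of
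steps of a binary search.

\section{Matroid Center}
\label{sec:center}

Algorithm~\ref{alg:one} handles one guess $\tau>0$.  A point becomes a pivot if
no earlier pivot is within $2\tau$ of it.  The \emph{cluster} of a pivot $c$
consists of $c$ and all later points within $2\tau$ of $c$.  Clusters may
overlap, and every point lies in at least one.  The algorithm stores each pivot
$c$ and a basis $I_c$ of its cluster.  This is Kale's summary, except that a
point joins every eligible cluster instead of an arbitrary one.

\begin{algorithm}[ht]
  \caption{Matroid center for one guess $\tau$.}
  \label{alg:one}
  \begin{algorithmic}[1]
    \State $C\gets\emptyset$.
    \For{each arriving point $e$}
      \If{$d(e,C)>2\tau$}
        \State Fail if $|C|=r$.  Otherwise add $e$ to $C$ and set
        $I_e\gets\emptyset$. \label{line:size}
      \EndIf
      \State $I_c\gets I_c\oplus e$ for every $c\in C$ with $d(e,c)\le2\tau$.
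    \EndFor
    \State With $X=\bigcup_{c\in C}I_c$, return an independent transversal of
    $(X\cap\bB(c,5\tau))_{c\in C}$, or fail if there is none. \label{line:last}
  \end{algorithmic}
\end{algorithm}

We need one fact about matroids.  It is the exchange argument
of~\cite[Lemma~3]{Kale}, stated so as to record that the chosen elements are
distinct.

\begin{lemma}
  \label{lem:exchange}
  Suppose that distinct elements $(s_c)_{c\in C}$ form an independent set $S$
  and that $s_c\in\spn(A_c)$ for every $c$.  Then $(A_c)_{c\in C}$ has an
  independent transversal.
\end{lemma}
\begin{proof}
  The element $s_c$ is spanned by $A_c$ but not by $S\setminus\{s_c\}$, so some
  $x\in A_c$ lies outside $\spn(S\setminus\{s_c\})$.  Replacing $s_c$ by $x$
  preserves the hypothesis.  Do this for each $c$ in turn.
\end{proof}

\begin{lemma}[One guess]
  \label{lem:one}
  Any set returned by Algorithm~\ref{alg:one} has cost at most $7\tau$.  If
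  $\tau\ge\opt$, the algorithm does not fail.
\end{lemma}
\begin{proof}
  Every point is within $2\tau$ of a pivot, and every pivot is within $5\tau$ of
  the returned set.

  Let $\tau\ge\opt$ and fix an optimal solution.  Points more than $2\tau$ apart
  cannot be served by the same optimal center.  So line~\ref{line:size} never
  fails, and the optimal centers $s_c$ nearest to the pivots $c\in C$ are
  distinct.  Each $s_c$ lies in the cluster of some pivot $c'$ and is therefore
  spanned by $I_{c'}$.  That cluster has diameter at most $4\tau$ and
  $d(c,s_c)\le\tau$, so $I_{c'}\subseteq X\cap\bB(c,5\tau)$.  By
  Lemma~\ref{lem:exchange}, the transversal exists.
\end{proof}

\begin{lemma}
  \label{lem:resources}
  Algorithm~\ref{alg:one} stores at most $r^2+r$ points.  It takes time $O(r)$
  per point and time $O(r^3\log(r+1))$ for line~\ref{line:last}.
\end{lemma}
\begin{proof}
  There are at most $r$ pivots, each with at most $r$ points in its basis, and
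  an arriving point needs $O(1)$ queries per pivot.  For line~\ref{line:last},
  compute a basis $A_c$ of each set $X\cap\bB(c,5\tau)$, in total time $O(r^3)$.
  By Lemma~\ref{lem:exchange}, passing to these bases does not affect the
  existence of a transversal.  Define two matroids on the at most $r^2$ pairs
  $(c,x)$ with $x\in A_c$.  The first allows one pair for each $c$.  The second
  is the input matroid, with $(c,x)$ treated as a parallel copy of $x$.  The
  independent transversals are their common independent sets of size $|C|$, so
  Theorem~\ref{thm:mi} applies.
\end{proof}

The main theorem follows by trying a geometric sequence of guesses.

\begin{theorem}
  \label{thm:main}
  Given $\Delta$, a $(7+\eps)$-approximation for matroid center can be computed
  in one pass, with at most $2(r^2+r)\log_{1+\eps/17}\Delta$ stored points, in
  total time $O((nr+r^{3.5})\ldbe)$.
\end{theorem}
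\begin{proof}
  If the first two points are at distance $\delta$, then
  $\delta/\Delta\le\opt\le\delta\Delta$.  Run Algorithm~\ref{alg:one} in parallel
  for $\tau=\gamma^i\delta/\Delta$, $0\le i\le\lceil2\log_\gamma\Delta\rceil$,
  and use the smallest guess that does not fail.  Some guess lies in
  $[\opt,\gamma\opt)$, so by Lemma~\ref{lem:one} the cost is at most
  $7\gamma\opt=(7+\eps)\opt$.  Since $(1+\eps/17)^2\le\gamma\le\Delta$, the
  number of guesses is at most
  $2\log_\gamma\Delta+2\le4\log_\gamma\Delta\le2\log_{1+\eps/17}\Delta$.
  Lemma~\ref{lem:resources} gives the space and time.
\end{proof}

\section{Handling the Guesses}
\label{sec:guesses}

From now on, the guesses are all the integer powers of $\gamma$, and $\Delta$
need not be known.  We first show that consecutive guesses have almost the same
clusters.

Fix a prefix of the stream, and take balls within this prefix.  Let $C(\tau)$ be
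the set of pivots for the guess $\tau$, ignoring the limit of $r$ pivots, and let
$K_c(\tau)$ be the cluster of $c\in C(\tau)$.  A pair $(c,\tau)$ with
$c\in C(\tau)$ is a \emph{breakpoint} if
\[
  c\notin C(\gamma\tau)\qquad\text{or}\qquad K_c(\gamma\tau)\ne K_c(\tau)\,.
\]
A breakpoint remains one as the prefix grows, because decisions about a point are
never revised.  Let $h=\lceil\log_\gamma8\rceil=O(1/\eps)$.

\begin{lemma}[Few breakpoints]
  \label{lem:breaks}
  \mbox{}
  \begin{enumerate}
    \item[(a)] If $(c,\tau)$ is a breakpoint, then another pivot of $C(\tau)$ is
    within $6\tau$ of $c$.
    \item[(b)] If $|C(\tau)|\le r$ for all guesses $\tau\ge\tau_0$, then at most
    $2hr$ breakpoints have $\tau\ge\tau_0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Suppose there is no such pivot.  Any point of $\bB(c,2\gamma\tau)$ lies in
  some cluster $K_{c'}(\tau)$, and then $d(c,c')\le2\gamma\tau+2\tau\le6\tau$
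  forces $c'=c$.  Hence $\bB(c,2\gamma\tau)=K_c(\tau)$.  In particular, $c$ is
  the earliest point of this ball.  So $c$ is also a pivot for $\gamma\tau$, and
  its cluster is again the whole ball.  Thus $(c,\tau)$ is not a breakpoint.

  (b) Let $b(\tau)$ be the number of breakpoints with guess $\tau$.  Give
  $c\in C(\tau)$ weight $1/2$ if $(c,\tau)$ is a breakpoint, and weight $1$
  otherwise.  For every point $y$, the ball $\bB(y,8\tau)$ has weight at least
  $1$: it contains a pivot within $2\tau$ of $y$, and if that pivot has weight
  $1/2$, it contains a second one by (a).  The points $y\in C(\gamma^h\tau)$ are
  more than $16\tau$ apart, so their balls are disjoint.  Therefore
  \[
    |C(\gamma^h\tau)|\le|C(\tau)|-b(\tau)/2\,.
  \]
  Now sum $b(\tau)\le2\bigl(|C(\tau)|-|C(\gamma^h\tau)|\bigr)$ over the guesses
  $\tau\ge\tau_0$.  Every partial sum telescopes, leaving at most $h$ positive
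  terms, each at most $2r$.
\end{proof}

\subsection{A Smaller Space Algorithm}

Call a guess $\tau$ \emph{live} if neither it nor any larger guess has more than
$r$ pivots, and \emph{dead} otherwise.  Algorithm~\ref{alg:all} runs the loop of
Algorithm~\ref{alg:one} for all live guesses at once.  It stores \emph{records}
$(c,I,J)$, each meaning that $c$ is a pivot with basis $I$ for every guess in
$J$.  Here $J$ is an interval of consecutive guesses, possibly unbounded, and is
represented by its two ends.  A record with an empty interval is discarded.

\begin{algorithm}[ht]
  \caption{The summaries for all live guesses.}
  \label{alg:all}
  \begin{algorithmic}[1]
    \State Start with no records and with all guesses live.
    \For{each arriving point $e$}
      \State $U\gets$ the set of live guesses.
      \For{each record $(c,I,J)$ present when $e$ arrived}
        \State $J'\gets\{\tau\in J:d(e,c)\le2\tau\}$ and $U\gets U\setminus J'$.
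        \State Replace the record by $(c,I\oplus e,J')$ and
        $(c,I,J\setminus J')$. \label{line:split}
      \EndFor
      \State Add a record $(e,\emptyset\oplus e,J)$ for each maximal interval $J$
      of $U$. \label{line:new}
      \If{some guess lies in $r+1$ records}
        \State Declare the largest such guess and all smaller ones dead, and
        remove them from all intervals.
      \EndIf
    \EndFor
  \end{algorithmic}
\end{algorithm}

On the records that contain a fixed live guess $\tau$, these are exactly the
steps of Algorithm~\ref{alg:one}.  So those records list each pivot
$c\in C(\tau)$ once, together with $I_c$.

\begin{theorem}
  \label{thm:small}
  A $(7+\eps)$-approximation for matroid center can be computed in one pass,
  with $O(r^2/\eps)$ stored points, in total time
  $O(nr\lobebe+r^{3.5}+r^2\ldbe)$.
\end{theorem}
\begin{proof}
  Run Algorithm~\ref{alg:all}.  Write $m=2hr+1=O(r/\eps)$ and $G=\ldbe$.

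  \medskip\noindent\textbf{Space.}
  If the interval of a record of $c$ has a finite upper end $\tau$, then
  $(c,\tau)$ is a breakpoint.  Indeed, this end was created either on
  line~\ref{line:split}, by a point in $K_c(\gamma\tau)\setminus K_c(\tau)$, or
  on line~\ref{line:new}, because $c\notin C(\gamma\tau)$.  Different records
  give different breakpoints.  Only one record is unbounded above, since all
  large guesses have a single pivot.  By Lemma~\ref{lem:breaks}(b), there are at
  most $m$ records between arrivals, and hence at most $3m+1$ during an update.
  Each holds at most $r+1$ points.

  \medskip\noindent\textbf{Approximation.}
  At the end of the stream, every guess below $d_{\min}/2$ has $n>r$ pivots.  So
  there is a largest dead guess $\tau_0$, and $\gamma\tau_0\ge d_{\min}/2$.
  Algorithm~\ref{alg:one} fails for $\tau_0$.  We can try any larger guess by
  running line~\ref{line:last} of Algorithm~\ref{alg:one} on its records.  Try
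  $\gamma^i\tau_0$ for $i=1,2,4,\ldots$ until one succeeds.  Then bisect, keeping
  a failing lower end and a succeeding upper end, until some $\tau$ succeeds and
  $\tau/\gamma$ fails.  By Lemma~\ref{lem:one}, $\tau/\gamma<\opt$, and the
  solution for $\tau$ costs at most $7\tau<(7+\eps)\opt$.  All guesses from
  $\opt$ upwards succeed and $\opt\le2\gamma\Delta\tau_0$, so there are
  $O(\log G)$ trials.

  \medskip\noindent\textbf{Time.}
  Keep the ends of the intervals in a balanced search tree; removing dead guesses
  does not disturb their order.  A point then costs $O(m)$ for a constant number
  of sweeps through the ends.  In addition, each extra record, from a proper
  split or from line~\ref{line:new}, costs $O(r+\log m)=O(r+\log(1/\eps))$ to
  copy, insert, and eventually delete.  There are $O(nm)$ extra records in all.
  There are also only $O(rG)$: each one after the first creates a new breakpoint
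  $(c,\tau)$, Lemma~\ref{lem:breaks}(a) confines $\tau$ to the $O(G)$ guesses in
  $[d_{\min}/6,d_{\max}]$, and a guess is dead once it has $r+1$ pivots.  Using
  the first count for the term $\log(1/\eps)$ and the second for the term $r$,
  the pass takes time $O(nm\log(1/\eps)+r^2G)$.

  By Lemma~\ref{lem:resources}, the trials take time
  $O((m+r^3\log(r+1))\log G)$.  This is $O(m\log(1/\eps)+r^{3.5}+r^2G)$, because
  $\log G\le\log(1/\eps)+\log\Delta$ and $\log G\le2\log r+G/r^2$.
\end{proof}

\begin{remark}
  For $k$-center the bases can be omitted, and the pivots of the smallest live
  guess $\gamma\tau_0$ form a solution of cost at most
  $2\gamma\tau_0<(2+\eps)\opt$.  So Algorithm~\ref{alg:all} also gives the
  one-pass $(2+\eps)$-approximation of~\cite{Guha,MK}, with $O(k/\eps)$ stored
  points in place of $O(k\lobebe)$.
\end{remark}

\end{document}
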